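\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{cite}

\def\D{{\mathcal{D}}}
\def\L{{\mathcal{L}}}
\def\N{{\mathbb{N}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\T{{\mathcal{T}}}
\def\epsilon{{\varepsilon}}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}

\begin{document}

\title[A direct construction of nonlinear semigroups]{A direct construction of
nonlinear semigroups from generating families}
\author{Claude}
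\date{Autonomous unpublished manuscript}


\begin{abstract}
Blessing and Kupper showed that, under a stability and a compactness condition, the
dyadic iterates of a family of mappings on a complete metric space converge along a
subsequence to a strongly continuous semigroup. We give an elementary proof of this
theorem, with the same hypotheses and constants, which consists of one inequality and
one density argument. The semigroup is obtained directly as a limit at every point and
every real time, so that no extension procedure is needed. The proof also shows that
compactness is only required along a sequence of times tending to zero.

\smallskip
\noindent
\emph{Key words:} Chernoff approximation, nonlinear semigroup, Lipschitz set,
continuous convergence

\smallskip
\noindent
\emph{AMS 2020 Subject Classification:} Primary 47H20; Secondary 47J25
\end{abstract}

\maketitle

\section{Introduction}

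Consider a complete metric space $X$ and mappings $I(h)\colon X\to X$, each of which
describes one time step of length $h\geq 0$. A \emph{Chernoff approximation} produces a
semigroup $(S(t))_{t\geq 0}$ from many small steps, for instance by the formula
\begin{equation} \label{eq:dyadic}
 S(t)x=\lim_{l\to\infty}I(h_l)^{t/h_l}x,
\end{equation}
where $t$ is dyadic and $h_l=2^{-n_l}$ for a subsequence $(n_l)_{l\in\N}$. Such product
formulas go back to Trotter~\cite{Trotter} and Chernoff~\cite{Chernoff68,Chernoff74}.
Motivated by the monotone construction of Nisio~\cite{Nisio}, Blessing and
Kupper~\cite[Theorem~2.5]{BK} proved that~\eqref{eq:dyadic} determines a strongly
continuous semigroup, provided that the steps satisfy growth and Lipschitz bounds and
that, for a countable dense set of initial values, the first step has bounded speed and
the iterates are relatively compact. Their proof takes seven lemmas. It defines $S$ on
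a countable set, extends it in time and then in space, and afterwards recovers the
continuity, the limit formula and the semigroup law by separate approximation arguments.

In this article, we prove the theorem without extending anything. We show from the
outset that the limit
\begin{equation} \label{eq:moving}
 S(t)x:=\lim_{l\to\infty}I(h_l)^{k_l}x_l,
 \quad\mbox{where } x_l\to x \mbox{ and } k_lh_l\to t,
\end{equation}
exists for all $x\in X$ and $t\geq 0$ and is independent of $(x_l)_{l\in\N}$ and
$(k_l)_{l\in\N}$. The reason is that all iterates with initial value and total time in a
small neighbourhood of $(x,t)$ end up in one small ball. This observation gives the
existence of $S$ and its joint continuity at the same time. Since the initial values
in~\eqref{eq:moving} may vary, the semigroup law is the limit of
$I(h)^{j+k}=I(h)^jI(h)^k$. The Lipschitz bounds in space and time are two cases of a
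single inequality for the iterates.

The tools are known, and our contribution is an arrangement that makes most of the
earlier steps unnecessary. The hypotheses and the diagonal sequence are those
of~\cite{BK}, and the Lipschitz set comes from Denk, Kupper and Nendel~\cite{DKN}. Our
inequality merges~\cite[Lemmas~2.7 and~2.8]{BK}, and is proved by a summation along the
orbit that is familiar from Crandall and Liggett~\cite{CL}. Convergence along moving
arguments is the classical notion of continuous convergence, see
Carath\'eodory~\cite{Caratheodory}. Passing from a dense set to all points by a Cauchy
argument is the mechanism of the Arzel\`a--Ascoli theorem and of its versions for
discontinuous functions, see~\cite[Proposition~3.3.1]{AGS},
\cite[Theorem~6.2]{DE} and~\cite[Proposition~D.1]{Lerouvillois}. None of these results
is invoked in our proofs.

The construction of~\cite{BK} was later carried over to convex monotone operators in
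the mixed topology, see~\cite{BDKN,BK2,BKN}. The closest of these works is Blessing,
Kupper and Nendel~\cite[Theorem~2.5]{BKN}, where a limit of the form~\eqref{eq:moving}
is established and already used to obtain the semigroup law. There, it is derived only
after both extensions, the strong continuity and the pointwise limit formula have been
proved, whereas here it replaces these steps. Their topology is not metrizable, and we
do not reprove their result. For a different construction in metric spaces, which uses
a commutation estimate in place of compactness, see Colombo and Guerra~\cite{CG}.

Section~\ref{sec:construct} contains the existence theorem, its proof and a comparison
with the original argument. For completeness, Section~\ref{sec:gen} derives the
accompanying result on the generator,~\cite[Theorem~4.3]{BK}, from the same inequality.
Numbered references to~\cite{BK,BKN,CG,DE,Lerouvillois} follow the arXiv versions.

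\section{Construction of the semigroup}
\label{sec:construct}

Throughout this section, $(X,d)$ is a complete metric space with closed balls $B(x,r)$,
and $(I(t))_{t\geq 0}$ is a family of mappings from $X$ to itself. We write
$\R_+:=[0,\infty)$. The hypotheses are those of~\cite[Section~2]{BK}.

\begin{assumption} \label{ass:I}
 There are a point $x_0\in X$, a function $\alpha\colon\R_+\times\R_+\to\R_+$ and numbers
 $(\omega_r)_{r\geq 0}\subset\R_+$ such that the following holds for all $r\geq 0$:
 \begin{enumerate}
  \item $I(0)=\id_X$.
  \item The function $\alpha(r,\cdot)$ is non-decreasing and, for all $s,t\geq 0$,
   \[ I(t)B(x_0,r)\subset B(x_0,\alpha(r,t)) \quad\mbox{and}\quad
      \alpha(\alpha(r,s),t)\leq\alpha(r,s+t). \]
  \item For $t\in[0,1]$, the mapping $I(t)$ is $e^{t\omega_r}$-Lipschitz on $B(x_0,r)$.
 \end{enumerate}
\end{assumption}

\begin{definition} \label{def:Lset}
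 A point $x\in X$ belongs to the \emph{Lipschitz set} $\L^I$ if there is $c\geq 0$ such
 that $d(I(h)x,x)\leq ch$ for all sufficiently small $h\geq 0$. For each $x\in\L^I$, we fix
 such a constant and call it $c_x$.
\end{definition}

Put $\T:=\{k2^{-n}\colon k,n\in\N_0\}$. For $t\in\T$, the iterate
$I(\pi_n^t):=I(2^{-n})^{2^nt}$ is defined as soon as $2^nt$ is an integer, and sequences of
iterates are understood to start at such an index~$n$.

\begin{assumption} \label{ass:D}
 For some countable dense subset $\D$ of $X$ with $\D\subset\L^I$, each of the sequences
 $(I(\pi_n^t)x)_n$ with $x\in\D$ and $t\in\T$ is relatively compact.
\end{assumption}

The following is~\cite[Theorem~2.5]{BK}, with parts~(i) and~(iv) in the stronger form
that the proof delivers.

\begin{theorem} \label{thm:construct}
 Under Assumptions~\ref{ass:I} and~\ref{ass:D}, there are a subsequence $(n_l)_{l\in\N}$
 and mappings $S(t)\colon X\to X$, $t\geq 0$, such that the following holds with
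 $h_l:=2^{-n_l}$:
 \begin{enumerate}
  \item If $x_l\in X$ and $k_l\in\N_0$ satisfy $(x_l,k_lh_l)\to(x,t)$ in $X\times\R_+$, then
   \[ S(t)x=\lim_{l\to\infty}I(h_l)^{k_l}x_l. \]
   In particular, $I(\pi_{n_l}^t)x\to S(t)x$ for all $x\in X$ and $t\in\T$.
  \item $S(0)=\id_X$ and $S(s+t)=S(s)S(t)$ for all $s,t\geq 0$.
  \item For all $r,t\geq 0$ and $x,y\in B(x_0,r)$,
   \[ d\big(x_0,S(t)x\big)\leq\alpha(r,t) \quad\mbox{and}\quad
      d\big(S(t)x,S(t)y\big)\leq e^{t\omega_{\alpha(r,t)}}d(x,y). \]
  \item The mapping $(x,t)\mapsto S(t)x$ is continuous on $X\times\R_+$. In particular,
   the semigroup is strongly continuous.
  \item For all $r,T\geq 0$, $x\in B(x_0,r)\cap\L^I$ and $s,t\in[0,T]$,
   \[ d\big(S(s)x,S(t)x\big)\leq c_xe^{T\omega_{\alpha(r,T)}}|s-t|. \]
 \end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:construct}}

We compare two iterates that differ both in the initial value and in the number of
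steps. Only Assumption~\ref{ass:I} is needed for this.

\begin{lemma} \label{lem:key}
 Let $r,T\geq 0$, $h\in(0,1]$ and $J:=I(h)$. For all $x,y\in B(x_0,r)$ and $j,k\in\N_0$ with
 $jh,kh\leq T$, we have $J^jx\in B(x_0,\alpha(r,T))$ and
 \begin{equation} \label{eq:key}
  d\big(J^jx,J^ky\big)\leq e^{T\omega_{\alpha(r,T)}}\big(d(x,y)+|j-k|\,d(Jy,y)\big).
 \end{equation}
\end{lemma}
\begin{proof}
 By Assumption~\ref{ass:I}(i) and~(ii), the points $x$ and $y$ lie in $B(x_0,\alpha(r,0))$,
 and $J$ maps $B(x_0,\alpha(r,ih))$ into $B(x_0,\alpha(r,(i+1)h))$ for all $i\in\N_0$. Hence,
 as long as $ih\leq T$, the points $J^ix$ and $J^iy$ stay in $B(x_0,R)$, where
 $R:=\alpha(r,T)$. On this ball $J$ is $e^{h\omega_R}$-Lipschitz, so that, for $ih\leq T$,
 \[ d\big(J^ix,J^iy\big)\leq e^{T\omega_R}d(x,y) \quad\mbox{and}\quad
    d\big(J^{i+1}y,J^iy\big)\leq e^{T\omega_R}d(Jy,y). \]
 Now use the triangle inequality, going from $J^jx$ to $J^jy$ and then in $|j-k|$ steps
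 along the orbit of $y$ to $J^ky$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
 Since $\D\times\T$ is countable, Assumption~\ref{ass:D} provides a diagonal sequence
 $(n_l)_{l\in\N}$ such that $I(\pi_{n_l}^s)y$ converges for all $(y,s)\in\D\times\T$. Let
 $J_l:=I(h_l)$.

 First, we construct $S$ and prove~(i) and~(iv). Let $(x,t)\in X\times\R_+$ and $\epsilon>0$.
 Take $r>d(x_0,x)$ and $T>t$, and put $M:=e^{T\omega_{\alpha(r,T)}}$. Choose
 $y\in\D\cap B(x_0,r)$ with $Md(x,y)<\epsilon$, and then $s\in\T\cap[0,T]$ so close to $t$
 that $(x,t)$ belongs to the set
 \[ U:=\big\{(x',t')\colon d(x_0,x')<r,\; t'<T,\;
    M\big(d(x',y)+c_y|t'-s|\big)<\epsilon\big\}, \]
 which is open in $X\times\R_+$. Let $z:=\lim_{l\to\infty}I(\pi_{n_l}^s)y$. Suppose that
 $(x_l,k_lh_l)$ converges to a point of $U$, where $k_l\in\N_0$. For large $l$, we have
 $(x_l,k_lh_l)\in U$, $s/h_l\in\N_0$ and $d(J_ly,y)\leq c_yh_l$. Thus,
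 inequality~\eqref{eq:key} gives
 \[ d\big(J_l^{k_l}x_l,I(\pi_{n_l}^s)y\big)
    \leq M\big(d(x_l,y)+c_y|k_lh_l-s|\big)<\epsilon, \]
 and therefore
 \begin{equation} \label{eq:ball}
  \limsup_{l\to\infty}d\big(J_l^{k_l}x_l,z\big)\leq\epsilon.
 \end{equation}
 Here, $\epsilon$ is arbitrary and $z$ does not depend on $(x_l,k_l)_{l\in\N}$.
 Consequently, the sequences $(J_l^{k_l}x_l)_{l\in\N}$ with $(x_l,k_lh_l)\to(x,t)$ are
 Cauchy and have a common limit, which we call $S(t)x$. One such sequence is given by
 $x_l=x$ and $k_l=\lfloor t/h_l\rfloor$. This defines $S$ on all of $X\times\R_+$ and
 proves~(i). Inequality~\eqref{eq:ball} now says that $S(t')x'\in B(z,\epsilon)$ for every
 $(x',t')\in U$. Hence, $d(S(t')x',S(t)x)\leq 2\epsilon$ on $U$, which proves~(iv).

 Second, we prove~(ii). The choice $k_l=0$ in~(i) shows $S(0)=\id_X$. For $s,t\geq 0$, let
 $j_l:=\lfloor s/h_l\rfloor$ and $k_l:=\lfloor t/h_l\rfloor$. Since $(j_l+k_l)h_l\to s+t$ and
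 $J_l^{k_l}x\to S(t)x$, part~(i) yields
 \[ S(s+t)x=\lim_{l\to\infty}J_l^{j_l}\big(J_l^{k_l}x\big)=S(s)S(t)x
    \quad\mbox{for all } x\in X. \]

 Third, if $s,t\in[0,T]$, the same integers satisfy $j_lh_l,k_lh_l\leq T$. We insert them
 into Lemma~\ref{lem:key} and let $l\to\infty$. For $s=t=T$, this gives~(iii). For
 $x=y\in\L^I$, it gives~(v), because $d(J_lx,x)\leq c_xh_l$ for large $l$ and
 $|j_l-k_l|h_l\to|s-t|$.
\end{proof}

\subsection{Discussion and comparison with the extension method}

The proof in~\cite[Subsection~2.1]{BK} appeals to density eight times: for the two
extensions in Lemma~2.9, for the approximation of the initial value in Lemmas~2.10
and~2.11, and for passing from dyadic to real times in Lemmas~2.9(ii), 2.11, 2.12
and~2.13. Above, density enters only in the choice of the pair $(y,s)$. Moreover, the
inductions with nested exponents in~\cite[Lemmas~2.7 and~2.8]{BK} disappear, because
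both orbits are placed in a single ball before any distance is estimated. For the same
reason, no monotonicity of $r\mapsto\omega_r$ is used.

Quoting an Arzel\`a--Ascoli theorem such as~\cite[Proposition~D.1]{Lerouvillois} would
not save the first step. That result requires asymptotic equicontinuity and relative
compactness at every point of $X\times\R_+$, and both would have to be derived from
Assumption~\ref{ass:D} by a density argument. Inequality~\eqref{eq:ball} gives the limit
itself at no further cost.

Avoiding the extension also removes a minor difficulty. The proof
of~\cite[Lemma~2.9(ii)]{BK} uses that $\D\cap B(x_0,r)$ is dense in the closed ball
$B(x_0,r)$. In a metric space this may fail, as for $X=\{0\}\cup[1,2]$,
$\D=\{0\}\cup(\Q\cap(1,2])$ and $B(0,1)=\{0,1\}$. We approximate only inside open balls,
and the bounds on closed balls are inherited from the iterates.

Since limits along moving initial values can be composed, the compactness hypothesis
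can be weakened.

\begin{corollary}
 Let $(\tau_m)_{m\in\N}\subset\T\setminus\{0\}$ tend to zero. Theorem~\ref{thm:construct}
 remains true if the relative compactness in Assumption~\ref{ass:D} is only required for
 $x\in\D$ and $t\in\{\tau_m\colon m\in\N\}$.
\end{corollary}
\begin{proof}
 Choose the diagonal sequence for $\D\times\{\tau_m\colon m\in\N\}$. For $t=\tau_m$, we can
 derive~\eqref{eq:ball} with $s:=\tau_m$. Hence, $I(\pi_{n_l}^{\tau_m})x_l$ converges whenever
 $x_l$ does. Repeated application shows that $I(\pi_{n_l}^s)y$ converges for all $y\in X$ and
 all $s$ in the set $\{k\tau_m\colon k,m\in\N\}\subset\T$. This set is dense in $\R_+$, so the
 time $s$ in the first step of the previous proof can always be taken from it.
\end{proof}

\begin{remark}
 As in~\cite[Theorem~2.5]{BK}, the step size $2^{-n}$ is the same for all $t$. It cannot be
 replaced by the step size $2^{-n}t$ that appears in the abstract and introduction
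 of~\cite{BK}, as the following variant of an example in~\cite[Subsection~2.1]{CG} shows.
 On $X=\R$, let $I(0):=\id_\R$ and $I(t)x:=x+t\cos(2\pi\log_2t)$ for $t>0$. Both assumptions
 hold with $x_0=0$, $\alpha(r,t)=r+t$, $\omega_r=0$ and $\D=\Q$, and $I(\pi_n^t)x=x+t$. In
 contrast, $I(2^{-n}t)^{2^n}=I(t)$ for all $n\in\N$, and $I(3)\neq I(1)I(2)$.
\end{remark}

\section{Identification of the generator}
\label{sec:gen}

Now let $(X,\|\cdot\|)$ be a Banach space. We deduce~\cite[Theorem~4.3]{BK} from
Lemma~\ref{lem:key}. The splitting of each step into two terms is taken from~\cite{BK},
and we merely replace the induction there by a telescoping sum.

\begin{assumption} \label{ass:gen}
 Assumption~\ref{ass:I} holds with $x_0=0$, and $(S(t))_{t\geq 0}$ is a strongly continuous
 semigroup on $X$ such that, for all $x,y\in X$ and $t\in\T\setminus\{0\}$,
 \begin{equation} \label{eq:sup}
  \|S(t)x-x-ty\|\leq\sup\big\{\|I(\pi_n^t)x-x-ty\|\colon n\in\N,\; 2^nt\in\N\big\}.
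 \end{equation}
\end{assumption}

By Theorem~\ref{thm:construct}(i), the semigroup constructed above
satisfies~\eqref{eq:sup}.

\begin{theorem} \label{thm:gen}
 Under Assumption~\ref{ass:gen}, let $x,y\in X$ satisfy $(I(h)x-x)/h\to y$ as
 $h\downarrow 0$. Suppose that each $\epsilon>0$ admits $t_0>0$ such that
 \begin{equation} \label{eq:cond}
  \big\|I(h)^i(x+hy)-I(h)^ix-hy\big\|\leq\epsilon h
 \end{equation}
 whenever $i,n\in\N$, $h=2^{-n}$ and $ih\leq t_0$. Then, $(S(t)x-x)/t\to y$ as $t\downarrow 0$.
\end{theorem}
\begin{proof}
 For $h\in(0,1]$, the points $I(h)x$ and $x+hy$ lie in $B(0,r)$, where
 $r:=\alpha(\|x\|,1)+\|x\|+\|y\|$. Given $\epsilon>0$, choose $t_0\in(0,1]$ such
 that~\eqref{eq:cond} holds and
 \[ e^{\omega_{\alpha(r,1)}}\|I(h)x-x-hy\|\leq\epsilon h \quad\mbox{for all } h\in(0,t_0]. \]
 Let $k,n\in\N$, $h:=2^{-n}$ and $J:=I(h)$, and suppose that $t:=kh\leq t_0$. Then,
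 \[ J^kx-x-ty=\sum_{i=0}^{k-1}\big(J^iJx-J^i(x+hy)\big)
    +\sum_{i=0}^{k-1}\big(J^i(x+hy)-J^ix-hy\big). \]
 Every summand has norm at most $\epsilon h$. In the first sum, this follows from
 Lemma~\ref{lem:key} with $T=1$. In the second sum, the term with $i=0$ vanishes and the
 others are covered by~\eqref{eq:cond}. Inequality~\eqref{eq:sup} gives
 $\|S(t)x-x-ty\|\leq 2\epsilon t$ for all dyadic $t\in(0,t_0]$, and by strong continuity for
 all $t\in(0,t_0]$.
\end{proof}

\end{document}
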